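\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Pools}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Verifiable Disclosure with Arbitrary Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the canonical verifiable disclosure game with arbitrary continuous preferences and compact state and action spaces. In this generality, skepticism need not deter concealment, and full revelation need not be an equilibrium. We show that if the sender's evidence includes a payoff-irrelevant label, there is always an equilibrium in which no group of sender types can secure a uniform gain by disclosing that they belong to the group. If the receiver's problem is finite-dimensional, no group can make all of its members better off. The label can be dropped when the prior is atomless and the receiver has finitely many ordered actions among which the sender is not indifferent. We also characterize all equilibrium outcomes and give necessary and sufficient conditions for unraveling and for the sender to attain his commitment payoff.
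\end{abstract}

\section{Introduction}

The theory of voluntary disclosure rests on skepticism. A sender who can prove anything, yet says little, is presumed to be hiding the worst, and so he says everything \citep{G81,M81}. The argument has two parts. First, every vague message has a worst interpretation, which makes full revelation an equilibrium. Second, every pool contains a type who strictly prefers to leave it, which rules out all other equilibria.

Recent work asks what can be withheld when the second part fails. \citet{TZ25} and \citet{STZ26} study a sender with state-independent preferences who faces finitely many actions. \citet{AKZ24} study a sender who never gains from revealing his type. All three papers keep the first part of the argument. But that part fails easily: a message has no worst interpretation if each type who can send it would like to be mistaken for another. Then there may be no fully revealing equilibrium, and with a continuum of states we know of no result guaranteeing any equilibrium. When equilibria do exist, there are often many. The natural way to choose among them is to ask whether a group of types could profitably identify itself. General existence results for this test are confined to state-independent preferences \citep{BC18,GT26}.

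This paper drops both parts of the argument. Preferences are only required to be continuous. Our main result is that, with sufficiently detailed evidence, an equilibrium that passes the test always exists. An example shows what is involved.

\paragraph{Example.} A supplier (he) has one of three equally likely technologies, $\theta\in\{1,2,3\}$, counted modulo~$3$. A buyer (she) offers either a contract $a_i$ tailored to technology $i$ or a standard contract $s_i$ that suits technologies $i$ and $i+1$. The supplier's and the buyer's payoffs are
\[
\begin{array}{c|ccc}
 &\theta=i&\theta=i+1&\theta=i+2\\ \hline
a_i&0,\,3&0,\,0&0,\,0\\
s_i&2,\,2&1,\,2&0,\,-2
\end{array}
\]
Contract $s_i$ can be optimal only if $i+2$ is strictly less likely than each of the other technologies. Full revelation is an equilibrium, supported by answering every message with a tailored contract. It is not a convincing one. Technologies $1$ and $2$ can say ``my technology is $1$ or $2$.'' If the buyer takes this at face value, she offers $s_1$ and both gain.

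Letting them pool does not settle the matter, because $2$ would rather pool with $3$, and $3$ would rather pool with $1$. Indeed, if the supplier can prove statements about $\theta$ only, every equilibrium is upset by some pair.\footnote{Let $U_i$ be technology $i$'s payoff. If no pair gains, then for each $i$ either $U_i=2$ or $U_{i+1}\ge1$. At most one standard contract is offered after any message, and if $s_i$ is offered with positive probability on path, then both $i$ and $i+1$ send that message, so $U_i=2U_{i+1}>0$. Some payoff is positive, so there is such an $i$. As $U_{i+1}\le1$, we need $U_{i+2}\ge1$. Then either $U_{i+1}=2U_{i+2}\ge2$, which is false, or $U_{i+2}=2U_i$. In the latter case $U_i\le1$ and $U_{i+1}\le\frac12$, so the pair $\{i,i+1\}$ gains.}

Now suppose that the supplier also has a verifiable serial number, which nobody cares about. Let the suppliers with technology $i$ and a low number pool with those with technology $i+1$ and a high number. The buyer offers this pool $s_i$, so every supplier earns at least $1$. No response gives more than $1$ to two different technologies, and a group with a single technology is offered a tailored contract. Hence no group can gain.

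Finally, suppose that a contract tailored to the wrong technology leaves the supplier a rent of $\frac12$. Full revelation is no longer an equilibrium, since every response to silence rewards somebody. The three pools still form an equilibrium that no group can upset.

\medskip
Our model extends the example to compact state and action spaces, with a \emph{label} in the role of the serial number. Theorem~\ref{t:char} characterizes all equilibrium outcomes. The sender's incentives depend on an outcome only through its \emph{floor}, the lowest payoff that it gives him in each state. Theorem~\ref{t:exist}, the main result, establishes the existence of a coalition-proof equilibrium. The proof treats pools as coalitions in a cooperative game among the sender's types. This game has a nonempty core, and the absence of blocking coalitions is what supplies the off-path beliefs. Theorem~\ref{t:nolabel} removes the labels. It does so approximately for every atomless prior, and exactly for a class of games that contains the payoff environment of \citet{STZ26} and allows state-dependent preferences.

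We then turn to two longstanding questions. Theorem~\ref{t:unravel} gives a condition on preferences that is necessary and sufficient for unraveling, and makes no reference to worst-case types. Propositions~\ref{p:value} and~\ref{p:small} describe the sender-preferred payoff and determine when commitment has no value. We apply the results to advice on several issues, where unraveling can hold even though some messages have no worst-case type, and to disclosure by several senders.

\paragraph{Related literature.} Our starting point is \citet{STZ26}, who characterize the sender's payoffs in a one-dimensional model with finitely many actions and give sufficient conditions for the commitment payoff. We use their term \emph{revelation proofness}. \citet{TZ25} show that, with finitely many actions and state-independent preferences, this property and obedience are necessary for equilibrium and sufficient for deterministic outcomes. \citet{AKZ24} approximate every commitment outcome's payoffs under assumptions that include worst-case types; they allow discontinuities that we exclude. Conditions for full revelation are studied by \citet{OPS90}, \citet{SW97}, \citet{GS07}, and \citet{HKP14}.

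Our stability test is that of \citet{F93} and \citet{GP86}, adapted to disclosure by \citet{BC18}. In cheap talk it can eliminate every equilibrium. The closest paper is \citet{GT26}. They have finitely many types and state-independent preferences but allow general evidence, and they build equilibria greedily, starting from a coalition with the highest payoff. That method needs all types to rank pools in the same way, which fails in our example. We take labels from their rich-evidence benchmark, which builds on \citet{TZ25}. \citet{HS22} study coalitions of consumers facing a monopolist and find that the core is usually empty if indifferent members may join a deviation. We require strict gains.

\citet{KS23}, building on \citet{My83}, prove existence of interim-optimal mechanisms for an informed designer with finitely many types. We borrow the idea of placing off-path beliefs on the types who gain from a deviation. Their designer chooses before his experiment is realized, so his incentives concern average payoffs. Our sender has seen his label, so incentives concern the floor. On the cooperative side, we use a version of the lemma of \citet{S67}. Limits of finite approximations are also used for cores and matchings with a continuum of agents \citep{KW86,GK21,CL24}.

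\section{The Model}

The state $\theta$ lies in a compact metric space $\Theta$ and has a prior $\mu$ with full support. The receiver (she) chooses an action from a compact metric space $A$. The payoffs of the sender (he) and the receiver are continuous functions $u(a,\theta)$ and $r(a,\theta)$. We extend them linearly to the set $X=\Delta A$ of mixed actions, which we call \emph{responses}. Spaces of probability measures carry the weak topology. Let $B(\beta)\subseteq X$ be the set of best responses to the belief $\beta\in\Delta\Theta$. A \emph{pool} is a pair $(\beta,\alpha)$ with $\alpha\in B(\beta)$. The set $\Pools$ of pools is compact.

The sender observes the state and an independent label $t$, which is uniform on $[0,1]$ and affects no payoff. His \emph{type} is $\omega=(\theta,t)\in\Omega=\Theta\times[0,1]$. A \emph{message} is a nonempty Borel set $m\subseteq\Omega$ whose projection $\Theta(m)$ on $\Theta$ is closed. Type $\omega$ can send $m$ if and only if $\omega\in m$.

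A strategy of the sender consists of a family of distinct messages $(m_z)$, indexed by a standard Borel space $Z$, and a Markov kernel from $\Omega$ to $Z$. It is \emph{pure} if the kernel is deterministic. After each message $m$, the receiver holds a belief $\beta(m)\in\Delta\Theta$ and plays $\tau(m)\in X$, where $z\mapsto(\beta(m_z),\tau(m_z))$ is Borel. These objects form an \emph{equilibrium} if
\begin{enumerate}[nosep]
\item on an event of probability one, $\omega\in m_z$ and $m_z$ maximizes $u(\tau(m),\theta)$ among the messages that contain $\omega$;
\item $\tau(m)\in B(\beta(m))$ for every $m$;
\item $\beta(m_z)$ is a conditional distribution of $\theta$ given $z$;
\item $\beta(m)$ is concentrated on $\Theta(m)$ for every $m$.
\end{enumerate}

An \emph{outcome} is a distribution $\rho\in\Delta\Pools$ whose average belief is $\mu$. Outcomes are exactly what a sender with commitment can induce \citep{KG11}. Each equilibrium induces one, namely the distribution of $(\beta(m_z),\tau(m_z))$. We write $\pi_\rho\in\Delta(\Theta\times X)$ for the joint distribution of the state and the response under $\rho$.

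We say that the receiver's problem has \emph{dimension $k$} if for each $\alpha\in X$ there is a continuous $\phi\colon\Theta\to\R^k$ such that whether $\alpha\in B(\beta)$ depends only on $\int\phi\dd\beta$. It is \emph{finite-dimensional} if this holds for some $k$. This is so if $\Theta$ is finite, if $A$ is finite, or if $r$ is affine in a Euclidean state. It is also so if $A$ is a convex Euclidean set and $r$ is concave in $a$ with a jointly continuous gradient.\footnote{If $\bar a$ is the mean of $\alpha$, take $\phi(\theta)=(\nabla_a r(\bar a,\theta),\,r(\bar a,\theta)-r(\alpha,\theta))$.}

\section{Equilibrium Analysis}\label{s:eq}

\subsubsection*{Equilibrium Outcomes}

\begin{definition}
The \emph{floor} of an outcome $\rho$ is
\[
U_\rho(\theta)=\min\{u(\alpha,\theta):(\theta,\alpha)\in\supp\pi_\rho\}.
\]
A function $U\colon\Theta\to\R$ is \emph{enforceable} if for every nonempty finite $M\subseteq\Theta$ there is a pool $(\beta,\alpha)$ with $\beta(M)=1$ and $u(\alpha,\theta)\le U(\theta)$ for all $\theta\in M$.
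\end{definition}

The floor is defined in every state because $\mu$ has full support, and it is lower semicontinuous. Enforceability says that the receiver can interpret the statement ``the state is in $M$'' so that no state in $M$ earns more than $U$.

\begin{theorem}\label{t:char}
An outcome is induced by an equilibrium if and only if its floor is enforceable. In that case it is induced by an equilibrium in which the sender's strategy is pure. The set of equilibrium outcomes is compact.
\end{theorem}

For necessity, choose in each state of $M$ a type who is treated worst, and consider the message that lists these types. For sufficiency, use the labels to assign each type to one pool, and let each pool announce its membership. No member of one pool can then imitate another pool.

Let $w(\theta)=\min\{u(\alpha,\theta):\alpha\in B(\delta_\theta)\}$ be the payoff that the sender guarantees by revealing $\theta$. A pool $(\beta,\alpha)$ is \emph{revelation-proof} if $u(\alpha,\theta)\ge w(\theta)$ for all $\theta\in\supp\beta$. Taking $M$ to be a singleton shows that every enforceable function is at least $w$. As $w$ is lower semicontinuous, the set $\{(\theta,\alpha):u(\alpha,\theta)\ge w(\theta)\}$ is closed, and we obtain the following.

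\begin{observation}\label{o:rp}
Every equilibrium outcome is concentrated on revelation-proof pools. If $w$ is enforceable, every outcome concentrated on such pools is an equilibrium outcome.
\end{observation}

A \emph{worst-case type} of $M$ is a state $\theta'\in M$ with a response in $B(\delta_{\theta'})$ that gives each $\theta\in M$ at most $w(\theta)$. If every finite set has one, as it does when $u$ is state-independent, then $w$ is enforceable. In general it is not, and Theorem~\ref{t:char} leaves open whether any outcome has an enforceable floor.

\subsubsection*{Coalition-Proof Equilibrium}

Fix an equilibrium and let $W(\omega)$ be the payoff of type $\omega$. A \emph{coalition} is a Borel set $S\subseteq\Omega$ of positive probability, and $\beta_S$ is the distribution of the state given $S$. Adding a null set of types turns any coalition into a message.

\begin{definition}
A coalition $S$ \emph{blocks} if some $\alpha\in B(\beta_S)$ satisfies $u(\alpha,\theta)>W(\omega)$ for almost all $\omega\in S$. It \emph{blocks robustly} if, for some $\eta>0$, every $\alpha\in B(\beta_S)$ satisfies $u(\alpha,\theta)\ge W(\omega)+\eta$ for almost all $\omega\in S$. An equilibrium is \emph{coalition-proof} if no coalition blocks, and \emph{weakly coalition-proof} if none blocks robustly.
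\end{definition}

A blocking coalition can make a credible speech. Outsiders cannot repeat it, all insiders want to make it, and so the receiver should believe $\beta_S$.

\begin{theorem}\label{t:exist}
Every disclosure game has a weakly coalition-proof equilibrium in which the sender's strategy is pure. If the receiver's problem is finite-dimensional, this equilibrium can be chosen to be coalition-proof.
\end{theorem}

The proof has three steps. First, we divide $\Theta$ into finitely many small cells and allocate the probability of each cell among pools. Labels make fractional allocations feasible. A version of Scarf's lemma gives an allocation in which every conceivable pool needs a cell none of whose types would gain appreciably by joining it.

Second, such an allocation has an approximately enforceable floor. Given a set $M$, a fixed point argument yields a belief that is concentrated on the states in $M$ that gain most from the response to that belief. If this largest gain were positive, those states would block. So nobody in $M$ gains. This fixed point takes the place of the worst-case type.

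Third, we refine the cells. Enforceability survives in the limit, and so does the absence of robust blocking. Other blocking coalitions are more delicate, since some members may gain very little and the response may be optimal only on a knife-edge. Here we use finite dimensionality to reproduce the coalition's relevant moments \emph{exactly} in the approximating games.

\subsubsection*{Disclosure without Labels}

The example shows that labels cannot be dropped from Theorem~\ref{t:exist} when the prior has atoms. With an atomless prior, the state itself can often do their job. In the \emph{unlabeled game}, the sender's type is $\theta$ and the messages are the nonempty Borel subsets of $\Theta$, as in \citet{TZ25}. Equilibrium and blocking are defined as before. In an \emph{$\eps$-equilibrium}, each player's optimality condition holds up to $\eps$.

Call a finite action set \emph{ordered} if no belief makes three actions optimal. Every binary action set is ordered, and so is the action set in \citet{STZ26}.

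\begin{theorem}\label{t:nolabel}
Suppose that $\mu$ is atomless.
\begin{enumerate}[label=(\alph*),nosep]
\item Let $A$ be finite and ordered, and suppose that $u(a,\theta)\ne u(a',\theta)$ for all $a\ne a'$ and almost all $\theta$. Then the unlabeled game has a coalition-proof equilibrium in which the sender plays a pure strategy and uses finitely many messages.
\item For any $A$, a joint distribution of the state and the response arises in an equilibrium with labels if and only if it is a limit of such distributions from $\eps$-equilibria of the unlabeled game, as $\eps\to0$.
\end{enumerate}
\end{theorem}

The key to part (a) is a law of one price. If the receiver mixed between two actions in different proportions after different messages, dissatisfied types from the two messages could meet at an intermediate proportion. So a coalition-proof equilibrium uses finitely many responses, and then the labels can be purified away.

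\subsubsection*{Unraveling}

The game \emph{unravels} at a prior if, in every equilibrium, the response is almost surely optimal given the true state. By Theorem~\ref{t:exist}, this is never vacuous. Let $\ell(\alpha,\theta)=\max_a r(a,\theta)-r(\alpha,\theta)$ be the receiver's loss. A pool $(\beta,\alpha)$ is \emph{distorting} if $\int\ell(\alpha,\theta)\dd\beta>0$.

Ties are \emph{regular} if each action that is optimal in a state $\theta$ is a limit of actions that are uniquely optimal in states converging to $\theta$. This holds if the optimal action in each state is unique, and it holds in \citet{STZ26}.

\begin{theorem}\label{t:unravel}
Suppose that ties are regular. The following are equivalent.
\begin{enumerate}[label=(\alph*),nosep]
\item The game unravels at every full-support prior.
\item No revelation-proof pool is distorting.
\item For every $\alpha\in X$ and $\eps>0$ there are $\alpha'\in X$ and $\lambda\ge0$ such that
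\[
u(\alpha,\theta)\ge w(\theta)\quad\Longrightarrow\quad \lambda\,[r(\alpha',\theta)-r(\alpha,\theta)]\ge \ell(\alpha,\theta)-\eps .
\]
\end{enumerate}
When they hold, $w$ is enforceable and a fully revealing equilibrium exists.
\end{theorem}

Condition (c) says that the states that want a response all call for the same correction. In the classical model, the types who want an action lie below it, and $\alpha'$ is a slightly lower action. The theorem shows that this feature is both necessary and sufficient. In particular, the second part of the classical argument implies the existence of a fully revealing equilibrium, so the first part need not be assumed.

\section{When Does Commitment Have No Value?}\label{s:commit}

For a pool, write $\bar u(\beta,\alpha)=\int u(\alpha,\theta)\dd\beta$. For any belief $\mu$, let $V^C(\mu)$ be the maximum of $\int\bar u\dd\rho$ over distributions $\rho\in\Delta\Pools$ with average belief $\mu$. This is the \emph{commitment payoff}. Let $V^R(\mu)$ be the same maximum over distributions of revelation-proof pools. Both sets of pools are compact, so both functions are concave and upper semicontinuous.

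\begin{proposition}\label{p:value}
\begin{enumerate}[label=(\alph*),nosep]
\item A sender-preferred equilibrium exists. It attains $V^C(\mu)$ if and only if some commitment solution has an enforceable floor.
\item If $w$ is enforceable, the sender's equilibrium payoffs form the interval $[\int w\dd\mu,\,V^R(\mu)]$. Moreover, $V^R(\mu)$ is the infimum of $\int p\dd\mu$ over continuous $p\colon\Theta\to\R$ such that $\int p\dd\beta\ge\bar u(\beta,\alpha)$ for all revelation-proof pools.
\item If $A$ is finite, $u$ is state-independent, and $\mu$ is atomless, then $V^R(\mu)$ is also the sender's highest equilibrium payoff in the unlabeled game.
\end{enumerate}
\end{proposition}

The dual formula is the analogue of the price characterization of persuasion in \citet{DK24}. Whether commitment is valuable at some prior can be decided by looking at small supports.

\begin{proposition}\label{p:small}
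Suppose that $w$ is enforceable and the receiver's problem has dimension $k$. The commitment payoff is an equilibrium payoff at every full-support prior if and only if $V^R(\beta)\ge\bar u(\beta,\alpha)$ for every pool whose belief has at most $k+1$ states in its support.
\end{proposition}

\begin{corollary}\label{c:mono}
Let $\Theta=[0,1]$, let $r$ be affine in $\theta$, and let $u$ be state-independent.
\begin{enumerate}[label=(\alph*),nosep]
\item Suppose that best responses are unique and the sender's payoff is a weakly increasing function $v$ of the posterior mean, with smallest maximizer $x^*$. Commitment has no value at every full-support prior if and only if $v$ is convex on $[0,x^*]$.
\item Suppose that there are $n\ge2$ actions with sender payoffs $u_1<\dots<u_n$, and that action $i$ is optimal exactly at the means in $[\gamma_i,\gamma_{i+1}]$, where $0=\gamma_1<\dots<\gamma_{n+1}=1$. Commitment has no value at every full-support prior if and only if $n=2$.
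\end{enumerate}
\end{corollary}

Sufficiency in (b) goes back to \citet{TZ25}. Necessity explains why the conditions of \citet{STZ26} for three or more actions must restrict the prior.

\section{Applications}\label{s:app}

\subsection{Advice on Several Issues}

Let $\Theta=A\subseteq\R^d$ be compact and convex. The receiver has payoff $-|a-\theta|^2$, so she chooses the posterior mean. An adviser has payoff $-|a-b(\theta)|^2$, where his ideal point $b$ is continuous.

\begin{proposition}\label{p:advice}
The game unravels at every full-support prior if
\[
(b(\theta)-b(\theta'))\cdot(\theta-\theta')>\tfrac12|\theta-\theta'|^2\quad\text{for all }\theta\ne\theta'.
\]
If $b(\theta)=K\theta$ and $0$ is interior to $\Theta$, this condition is also necessary: the game unravels at every full-support prior if and only if $K+K^\top-I$ is positive definite.
\end{proposition}

For example, let $\Theta$ be the unit disc and $K=\kappa I+\lambda J$, where $J$ is rotation by a right angle and $\lambda>0$. A state on the unit circle gains $2[\kappa(\cos s-1)+\lambda\sin s]$ from being mistaken for the state at angle $s$ ahead of it. This is positive for small $s>0$. So the vertex set of a regular polygon with many sides has no worst-case type, and arguments based on such types do not apply. Nevertheless, the game unravels whenever $\kappa>\frac12$.

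If $\kappa<\frac12$, there is no fully revealing equilibrium. The largest gain on the unit circle from a response $a$ is $1-2\kappa-|a|^2+2|a|\sqrt{\kappa^2+\lambda^2}$. This is concave in $|a|$ and positive at $|a|=0$ and $|a|=1$, so no response deters every state on the circle. By Theorem~\ref{t:exist}, a coalition-proof equilibrium still exists.

\subsection{Several Senders}

Suppose that finitely many senders observe independent states $\theta_i\in\Theta_i$ and labels. They send public messages simultaneously and then play a game, as in \citet{OPS90} and \citet{HKP14}. We take as given a continuation equilibrium for each profile of beliefs. We assume that the resulting expected payoff $u_i(\beta_i,\beta_{-i},\theta_i)$ of sender $i$, when he best responds in state $\theta_i$, is continuous in all arguments.

Given the distributions $\rho_{-i}$ of the beliefs that the others induce, sender $i$ faces a disclosure game with $X=\Delta\Theta_i$, $B(\beta)=\{\beta\}$, and payoff $\int u_i(\beta,\beta_{-i},\theta_i)\dd\rho_{-i}$. An equilibrium consists of an equilibrium of this game for each $i$, with outcome $\rho_i$.

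\begin{proposition}\label{p:many}
There is an equilibrium that is weakly coalition-proof for every sender, and coalition-proof for every sender with finitely many states.
\end{proposition}

\section{Conclusion}

Once the evidence is detailed enough, verifiable disclosure is a coalition formation problem among the sender's types. Its core is nonempty whatever their preferences, and stability against coalitions does the work usually assigned to skepticism. This yields existence, a selection among equilibria, and an exact condition for unraveling.

Two questions remain open. Beyond Theorem~\ref{t:nolabel}(a), we do not know which atomless priors admit an exact coalition-proof equilibrium without labels. We also do not know whether the word ``weakly'' can be removed from Theorem~\ref{t:exist} when the receiver's problem is infinite-dimensional.

\appendix
\section{Proofs}

The proofs of Theorems~\ref{t:char} and~\ref{t:exist} use only the following facts: $X$ is a compact convex metrizable subset of a locally convex space, $B$ has a closed graph and nonempty convex values, and $u$ is continuous. The map $\rho\mapsto\pi_\rho$ is continuous, and the set of outcomes is compact. We fix metrics on $X$ and $\Delta\Theta$.

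\subsection{Proofs for Section~\ref{s:eq}}

\subsubsection{Preliminary results}

\begin{lemma}\label{l:limit}
Let $\rho$ be an outcome, $\pi_k\to\pi_\rho$, and $\eps_k\to0$. Let $G_k\subseteq\Theta\times X$ be sets whose closures have $\pi_k$-probability one. Suppose that for any finitely many points $(\theta_j,\alpha_j)\in G_k$ there is a pair $(\beta,\alpha)$ within $\eps_k$ of $\Pools$ such that $\beta$ is concentrated within $\eps_k$ of the states $\theta_j$ and
\[
u(\alpha,\theta_j)\le u(\alpha_j,\theta_j)+\eps_k\quad\text{for all }j.
\]
Then $U_\rho$ is enforceable.
\end{lemma}

\begin{proof}
Let $M=\{\theta_1,\dots,\theta_n\}$, and choose $(\theta_j,\alpha_j)\in\supp\pi_\rho$ with $u(\alpha_j,\theta_j)=U_\rho(\theta_j)$. By weak convergence, each of these points is a limit of points $(\theta_j^k,\alpha_j^k)\in G_k$. Let $(\beta^k,\alpha^k)$ be the corresponding pairs. Any limit point of them is a pool $(\beta,\alpha)$ with $\beta(M)=1$ and $u(\alpha,\theta_j)\le U_\rho(\theta_j)$ for all $j$.
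\end{proof}

\begin{lemma}\label{l:closed}
Let $U$ be enforceable and let $M\subseteq\Theta$ be nonempty and Borel. If $M$ is closed or $A$ is finite, there is a pool $(\beta,\alpha)$ with $\beta(M)=1$ and $u(\alpha,\cdot)\le U$ on $M$.
\end{lemma}

\begin{proof}
The set of responses that are optimal at some belief concentrated on $M$ is compact. If $M$ is closed, this follows from the closed graph of $B$. If $A$ is finite, the set is a finite union of faces of $\Delta A$. Each $\theta\in M$ defines a closed subset by the inequality $u(\alpha,\theta)\le U(\theta)$. By enforceability, these subsets have the finite intersection property.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:char}}

\emph{Necessity.} Take an equilibrium with outcome $\rho$. Let $G$ be the set of pairs $(\theta,\tau(m_z))$ that arise on the event in condition~1. Finitely many points of $G$ come from types $\omega_1,\dots,\omega_n$, each of whom can send $m=\{\omega_1,\dots,\omega_n\}$. None gains by doing so. Hence $(\beta(m),\tau(m))$ meets the requirement of Lemma~\ref{l:limit} with $\pi_k=\pi_\rho$, $G_k=G$, and $\eps_k=0$.

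\emph{Sufficiency.} Let $U_\rho$ be enforceable, and write a pool as $z=(\beta_z,\alpha_z)$. Disintegrate the measure $\beta_z(\mathrm d\theta)\rho(\mathrm dz)$ with respect to $\theta$, and realize the resulting kernel using the uniform label. This gives a Borel map $g\colon\Omega\to\Pools$ such that $(\theta,g(\omega))$ is distributed according to that measure. The Borel set
\[
\Omega_0=\{\omega:\ t>0,\ \theta\in\supp\beta_{g(\omega)},\ (\theta,\alpha_{g(\omega)})\in\supp\pi_\rho\}
\]
has probability one. Its image under $g$ is analytic, so it contains a Borel set $Z$ with $\rho(Z)=1$. Replace $\Omega_0$ by $\Omega_0\cap g^{-1}(Z)$, and for $z\in Z$ let
\[
m_z=\{\omega\in\Omega_0:g(\omega)=z\}\cup(\supp\beta_z\times\{0\}).
\]
These are distinct messages, and $\Theta(m_z)=\supp\beta_z$. Let each $\omega\in\Omega_0$ send $m_{g(\omega)}$, and let the receiver answer $m_z$ with the belief $\beta_z$ and the response $\alpha_z$. After any other message $m$, let her use the pool that Lemma~\ref{l:closed} provides for $U_\rho$ and $\Theta(m)$.

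Conditions 2--4 hold by construction. A type in $\Omega_0$ earns at least $U_\rho(\theta)$. He cannot send $m_z$ for $z\ne g(\omega)$, and all remaining messages give him at most $U_\rho(\theta)$. So condition~1 holds.

\emph{Compactness.} If equilibrium outcomes $\rho_k$ converge to $\rho$, apply Lemma~\ref{l:limit} with $\pi_k=\pi_{\rho_k}$, $G_k=\supp\pi_k$, and $\eps_k=0$. \qed

\subsubsection{Proof of Theorem~\ref{t:exist}}

A \emph{grid} $\Q$ is a finite Borel partition of $\Theta$, and its \emph{mesh} is the largest diameter of its elements. Its \emph{cells} are its elements of positive probability. For each cell $C$, fix $\theta_C\in C$ and let $\mu_C=\mu(\cdot\mid C)$. A \emph{$\Q$-pool} is a pool whose belief is a mixture of the $\mu_C$. Given an outcome supported on finitely many $\Q$-pools, a response $\alpha'$ is \emph{used on} $C$ if one of these pools is $(\beta',\alpha')$ with $\beta'(C)>0$. Such an outcome is \emph{$(\Q,\eps)$-stable} if every $\Q$-pool $(\beta,\alpha)$ has a cell $C$ with $\beta(C)>0$ and
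\begin{equation}\label{e:stable}
u(\alpha,\theta_C)\le u(\alpha',\theta_C)+\eps\quad\text{for every $\alpha'$ used on $C$.}
\end{equation}

The next lemma is a form of Scarf's lemma. We give a direct proof, which also allows the payoffs to depend on the allocation.

\begin{lemma}\label{l:scarf}
For every grid $\Q$ and every $\eps>0$, there is a $(\Q,\eps)$-stable outcome.
\end{lemma}

\begin{proof}
For each nonempty set $\mathcal S$ of cells, consider the $\Q$-pools concentrated on those cells. By compactness, we can choose finitely many of them so that the response of any other gives the sender, in every state, a payoff within $\eps$ of that from one chosen response. Let $(\beta_j,\alpha_j)$, $j=1,\dots,n$, list the pools chosen for all $\mathcal S$. For each cell $C$, the list includes a pool with belief $\mu_C$.

Put $q_{Cj}=\beta_j(C)$ and $u_{Cj}=u(\alpha_j,\theta_C)$. For $x\in[0,2]^n$, define
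\begin{equation}\label{e:excess}
e_j(x)=\min_{C:\,q_{Cj}>0}\Big[\mu(C)-\sum_{l}q_{Cl}\,x_l\,\exp\big(-(u_{Cj}-u_{Cl})^+\big)\Big].
\end{equation}
By Brouwer's theorem, some $x$ equals the projection of $x+e(x)$ on $[0,2]^n$. If $x_j>0$, then $e_j(x)\ge0$. Hence $q_{Cj}x_j\le\mu(C)$ for all $C$, and summing gives $x_j\le1$. So no coordinate equals $2$, and $e_j(x)\le0$ for every $j$.

We claim that $\sum_lq_{Cl}x_l\le\mu(C)$ for every cell. If the sum is positive, choose $j$ to minimize $u_{Cj}$ subject to $q_{Cj}x_j>0$. In the bracket for $j$ and $C$, every nonzero term has exponential factor one. The claim follows from $e_j(x)\ge0$.

Now take any $j$, and let $C$ attain the minimum in \eqref{e:excess}. Then
\[
\mu(C)\le\sum_lq_{Cl}x_l\exp\big(-(u_{Cj}-u_{Cl})^+\big)\le\sum_lq_{Cl}x_l\le\mu(C).
\]
So $\sum_lq_{Cl}x_l=\mu(C)$, and $u_{Cl}\ge u_{Cj}$ whenever $q_{Cl}x_l>0$. Applying the first conclusion to the pools with belief $\mu_C$ shows that the weights $x$ define an outcome. Given any $\Q$-pool, take a listed pool $j$ that uses only its cells and approximates its response. The second conclusion for $j$ gives \eqref{e:stable}.
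\end{proof}

Call an outcome $\rho$ \emph{approximable} if, for every Borel $E\subseteq\Theta$, it is the limit of $(\Q_k,\eps_k)$-stable outcomes $\rho_k$, where $\eps_k$ and the mesh of $\Q_k$ tend to zero and each $\Q_k$ refines $\{E,\Theta\setminus E\}$.

An approximable outcome exists. Indeed, for each $\Q$ and $\eps$, take the closure of the set of outcomes that are $(\Q',\eps)$-stable for some refinement $\Q'$ of $\Q$. These compact sets have the finite intersection property, by Lemma~\ref{l:scarf} applied to common refinements. Any point of their intersection is approximable.

Below, $\pi_k=\pi_{\rho_k}$, and $G_k$ is the union of the sets $C\times\{\alpha'\}$ with $C$ a cell of $\Q_k$ and $\alpha'$ used on $C$. Thus $\pi_k(G_k)=1$.

\begin{lemma}\label{l:enforce}
An approximable outcome has an enforceable floor.
\end{lemma}

\begin{proof}
Take finitely many points of $G_k$, and let $\mathcal S$ be the set of their cells. Let $U_k(C)$ be the minimum of $u(\alpha',\theta_C)$ over the responses used on $C$. Consider the correspondence on $\Delta\mathcal S\times X$ given by
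\[
(\lambda,\alpha)\ \mapsto\ \Delta\Big(\arg\max_{C\in\mathcal S}\,[u(\alpha,\theta_C)-U_k(C)]\Big)\times B\Big(\sum_C\lambda_C\mu_C\Big).
\]
By the Kakutani--Fan--Glicksberg theorem it has a fixed point. This gives a $\Q_k$-pool $(\beta,\alpha)$ all of whose cells maximize the bracket. By \eqref{e:stable}, the bracket is at most $\eps_k$ at one of these cells, and therefore at every cell in $\mathcal S$. Since $u$ is uniformly continuous and the mesh vanishes, Lemma~\ref{l:limit} applies.
\end{proof}

\begin{lemma}\label{l:robust}
An equilibrium with an approximable outcome is weakly coalition-proof.
\end{lemma}

\begin{proof}
Suppose that $S$ blocks robustly with margin $\eta$. The function $c(\theta)=\min_{\alpha\in B(\beta_S)}u(\alpha,\theta)$ is continuous. Since $W(\omega)\ge U_\rho(\theta)$ almost surely, $\beta_S$ is concentrated on the closed set $D=\{\theta:c(\theta)\ge U_\rho(\theta)+\eta\}$. By compactness and the closed graph of $B$, there is an open neighborhood $N$ of $\beta_S$ in which every best response $\alpha$ satisfies $u(\alpha,\cdot)\ge c-\eta/2$.

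The set $N$ contains a finitely supported belief $\sum_j\lambda_j\delta_{\theta_j}$ with all $\theta_j\in D$. Choose $(\theta_j,\alpha_j)\in\supp\pi_\rho$ attaining $U_\rho(\theta_j)$. There are cells $C_j^k$ of $\Q_k$, and responses $\alpha_j^k$ used on them, such that $(\theta_{C_j^k},\alpha_j^k)\to(\theta_j,\alpha_j)$. For large $k$, the belief $\sum_j\lambda_j\mu_{C_j^k}$ lies in $N$, and any best response $\alpha$ to it satisfies
\[
u(\alpha,\theta_{C_j^k})>u(\alpha_j^k,\theta_{C_j^k})+\eta/4\quad\text{for all }j.
\]
This contradicts \eqref{e:stable} once $\eps_k<\eta/4$.
\end{proof}

For an outcome $\rho$ and a response $\alpha$, define a measure on $\Theta$ by
\[
\nu_\alpha(E)=\pi_\rho\{(\theta,\alpha'):\theta\in E,\ u(\alpha,\theta)>u(\alpha',\theta)\}.
\]
Call $\rho$ \emph{stable} if no pool $(\beta,\alpha)$ has $\beta\ll\nu_\alpha$. If a coalition $S$ blocks with $\alpha$, then $\beta_S\ll\nu_\alpha$. So an equilibrium with a stable outcome is coalition-proof.

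\begin{lemma}\label{l:stable}
If the receiver's problem is finite-dimensional, every approximable outcome is stable.
\end{lemma}

\begin{proof}
Suppose that $(\beta,\alpha)$ is a pool with $\beta\ll\nu_\alpha$. Let $\phi$ be the moment function for $\alpha$, and let $x=\int\phi\dd\beta$. Let $Y$ be the support of the distribution of $\phi$ under $\beta$, and let $L$ be the affine hull of $Y$. The point $x$ is in the interior, relative to $L$, of the convex hull of $Y$; otherwise a supporting hyperplane in $L$ would contain $Y$. Hence there are $y_1,\dots,y_n\in Y$ and $\delta>0$ such that $x$ is in the convex hull of any $y_1',\dots,y_n'\in L$ with $|y_j'-y_j|<2\delta$.

Let $E=\phi^{-1}(L)$ and $E_j=\{\theta\in E:|\phi(\theta)-y_j|<\delta\}$. Then $\beta(E_j)>0$, so $\nu_\alpha(E_j)>0$. Therefore, for some $\eta>0$, the continuous function $h(\theta,\alpha')=(u(\alpha,\theta)-u(\alpha',\theta)-\eta)^+$ satisfies $\int\mathbf 1_{E_j}h\dd\pi_\rho>0$ for all $j$.

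Take the approximating sequence for the set $E$. Every $\pi_k$ has marginal $\mu$, and $\mathbf 1_{E_j}$ is an $L^1(\mu)$-limit of continuous functions. Thus $\int\mathbf 1_{E_j}h\dd\pi_k\to\int\mathbf 1_{E_j}h\dd\pi_\rho$. For large $k$, we can therefore find a cell $C_j$, a response $\alpha_j$ used on it, and a state $\theta\in C_j\cap E_j$ with $u(\alpha,\theta)>u(\alpha_j,\theta)+\eta$.

Since $\Q_k$ refines $\{E,\Theta\setminus E\}$, we have $C_j\subseteq E$, so $y_j'=\int\phi\dd\mu_{C_j}$ lies in $L$. Since the mesh vanishes, for large $k$ we also have
\[
|y_j'-y_j|<2\delta\quad\text{and}\quad u(\alpha,\theta_{C_j})>u(\alpha_j,\theta_{C_j})+\eta/2 .
\]
So some mixture of the $\mu_{C_j}$ gives $\phi$ the mean $x$. This mixture forms a $\Q_k$-pool with $\alpha$, which contradicts \eqref{e:stable} once $\eps_k<\eta/2$.
\end{proof}

To prove Theorem~\ref{t:exist}, take an approximable outcome. By Lemma~\ref{l:enforce} and Theorem~\ref{t:char}, it is induced by an equilibrium with a pure sender strategy. Lemmas~\ref{l:robust} and~\ref{l:stable} give the two conclusions. \qed

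\subsubsection{Proof of Theorem~\ref{t:nolabel}}

We use the following theorem of \citet{DWW51}. Let $\mu$ be atomless, let $(p_y)$ be finitely many nonnegative measurable functions that sum to one, and let $\psi$ be a bounded measurable function with values in $\R^n$. Then there is a Borel partition $(C_y)$ with $\int_{C_y}\psi\dd\mu=\int p_y\psi\dd\mu$ for every $y$. By adding the constant $1$ and the indicators of the sets $\{p_y=0\}$ to the components of $\psi$, we also ensure that $\mu(C_y)=\int p_y\dd\mu$ and that $p_y>0$ almost everywhere on $C_y$.

\begin{lemma}\label{l:pure}
Let $\mu$ be atomless and $A$ finite, and let $\rho$ be an equilibrium outcome with finitely many responses. The unlabeled game has an equilibrium with the same distribution of responses in which the sender plays a pure strategy and uses one message per response. If $\rho$ is stable, this equilibrium is coalition-proof.
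\end{lemma}

\begin{proof}
For each response $y$ of positive probability, let $p_y(\theta)$ be its conditional probability under $\pi_\rho$. Take the partition for $\psi=(r(a,\cdot))_{a\in A}$. The response $y$ is optimal at the average of the beliefs at which $\rho$ uses it, so it is optimal at $\mu(\cdot\mid C_y)$. Let the states in $C_y$ send $C_y$ and receive $y$. For almost all $\theta\in C_y$ we have $(\theta,y)\in\supp\pi_\rho$, so $u(y,\theta)\ge U_\rho(\theta)$. Answer all other messages using Lemma~\ref{l:closed}. This is an equilibrium.

Suppose that $S\subseteq\Theta$ blocks with $\alpha$. Almost every $\theta\in S\cap C_y$ has $p_y(\theta)>0$ and $u(\alpha,\theta)>u(y,\theta)$. Hence $\mu(\cdot\mid S)\ll\nu_\alpha$, and $\rho$ is not stable.
\end{proof}

\paragraph{Proof of part (a).} By Lemmas~\ref{l:enforce} and~\ref{l:stable}, there is a stable equilibrium outcome $\rho$. By Lemma~\ref{l:pure}, it suffices to show that $\rho$ has finitely many responses. Each response mixes at most two actions. Fix $a\ne a'$, and let $I\subseteq\Theta\times X$ be the event that the response puts weight $q\in(0,1)$ on $a'$ and $1-q$ on $a$. Suppose that $\pi_\rho(I)>0$. We show that $q$ is almost surely constant on $I$.

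Let $d_R(\theta)=r(a',\theta)-r(a,\theta)$ and $d_S(\theta)=u(a',\theta)-u(a,\theta)$. The beliefs with $\int d_R\dd\beta=0$ form a convex set. Those at which $a$ and $a'$ are optimal form a nonempty closed subset. This subset is also relatively open, because no third action is optimal there. So $a$ and $a'$ are optimal whenever $\int d_R\dd\beta=0$.

Stability now has two consequences. First, $d_R\ne0$ almost surely on $I$. Otherwise a nonnull part of $I$ with $d_R=0$ and a constant sign of $d_S$ would form a pool with its preferred action, and gain strictly. Second:
\begin{quote}
$(\ast)$ No mixture of $a$ and $a'$ strictly improves the sender's payoff on two nonnull subsets of $I$, one with $d_R>0$ and one with $d_R<0$.
\end{quote}
Otherwise a suitable mixture of the state distributions on these two subsets would have $\int d_R\dd\beta=0$ and violate stability.

On $I$, the conditional mean of $d_R$ given $q$ is zero. So both signs of $d_R$ have positive conditional probability given almost every $q$. Apply $(\ast)$ to the pure actions $a'$ and $a$. It shows that neither sign of $d_S$ occurs together with both signs of $d_R$. Hence, almost surely on $I$, the event $\{d_S>0\}$ coincides with one of $\{d_R>0\}$ and $\{d_R<0\}$, and $\{d_S<0\}$ coincides with the other.

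If $q$ is not almost surely constant, choose $q^*$ such that $\{q<q^*\}$ and $\{q>q^*\}$ are both nonnull in $I$. Then $\{d_S>0,\,q<q^*\}$ and $\{d_S<0,\,q>q^*\}$ are nonnull, have opposite signs of $d_R$, and both gain strictly from the mixture $q^*$. This contradicts $(\ast)$. \qed

\paragraph{Proof of part (b).} Take $\eps_k$-equilibria of the unlabeled game with $\eps_k\to0$ whose state--response distributions converge to $\pi$. By compactness, belief--response pairs that are $\eps_k$-optimal are within a vanishing distance of $\Pools$. So, along a subsequence, the distributions of these pairs converge to an outcome $\rho$ with $\pi_\rho=\pi$. As in the proof of necessity in Theorem~\ref{t:char}, finite messages verify the hypothesis of Lemma~\ref{l:limit}. Hence $\rho$ is an equilibrium outcome.

Conversely, let $\rho$ be an equilibrium outcome and fix $\delta>0$. Partition $X$ into finitely many Borel sets $X_y$ of diameter at most $\delta$, with representatives $y\in X_y$. Ignore those of probability zero, and let $p_y(\theta)=\pi_\rho(X_y\mid\theta)$. Take the partition $(C_y)$ for which $\psi$ lists the indicators of a grid of mesh at most $\delta$. Let the states in $C_y$ send $C_y$ and receive $y$. As $\delta\to0$, the state--response distribution converges to $\pi_\rho$.

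The belief $\mu(\cdot\mid C_y)$ gives each element of the grid the same probability as does the average of the beliefs whose responses lie in $X_y$. By uniform continuity of $r$, the response $y$ is optimal up to an error that vanishes with $\delta$. For almost every $\theta\in C_y$, there is $\alpha\in X_y$ with $(\theta,\alpha)\in\supp\pi_\rho$. So $u(y,\theta)\ge U_\rho(\theta)$, again up to a vanishing error. After any other message $m$, use the response that Lemma~\ref{l:closed} provides for the closure of $m$, with a nearby finitely supported belief on $m$. This is an $\eps$-equilibrium, and $\eps\to0$ as $\delta\to0$. \qed

\subsubsection{Proof of Theorem~\ref{t:unravel}}

Observation~\ref{o:rp} shows that (b) implies (a).

Assume (a). By Theorem~\ref{t:exist}, there is an equilibrium outcome $\rho$ at $\mu$. By (a), $\supp\pi_\rho$ lies in the closed set $\{(\theta,\alpha):\alpha\in B(\delta_\theta)\}$. So it contains $(\theta,a)$ whenever $a$ is uniquely optimal in $\theta$. By regularity, it then contains $(\theta,a)$ whenever $a$ is optimal in $\theta$. Hence $U_\rho=w$, and $w$ is enforceable. A Borel selection from $B(\delta_\theta)$ and Observation~\ref{o:rp} give a fully revealing equilibrium.

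Next, let $(\beta,\alpha)$ be a revelation-proof pool. By Observation~\ref{o:rp}, the distribution $\frac12\delta_{(\beta,\alpha)}+\frac12\rho$ is an equilibrium outcome at the full-support prior $\frac12\beta+\frac12\mu$. By (a), the pool is not distorting. This proves (b).

Finally, fix $\alpha$ and let $L=\{\theta:u(\alpha,\theta)\ge w(\theta)\}$, a compact set that we may assume is nonempty. For $\beta\in\Delta L$ and a finite nonnegative measure $\kappa$ on $A$, let
\[
F(\beta,\kappa)=\int\Big[\ell(\alpha,\theta)-\int\big(r(a,\theta)-r(\alpha,\theta)\big)\dd\kappa(a)\Big]\dd\beta(\theta).
\]
The infimum over $\kappa$ is $\int\ell(\alpha,\theta)\dd\beta$ if $\alpha\in B(\beta)$, and $-\infty$ otherwise. So (b) says that $\sup_\beta\inf_\kappa F\le0$ for every $\alpha$. Writing $\kappa=\lambda\alpha'$, (c) says that $\inf_\kappa\sup_\beta F\le0$ for every $\alpha$. The function $F$ is affine and continuous in each argument, and $\Delta L$ is compact. By the minimax theorem, the two values agree. \qed

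\subsection{Proofs for Section~\ref{s:commit}}

\subsubsection{Proof of Proposition~\ref{p:value}}

Part (a) follows from Theorems~\ref{t:char} and~\ref{t:exist}, since the sender's payoff is continuous in the outcome.

For (b), Observation~\ref{o:rp} shows that the equilibrium outcomes form a convex set and that the highest payoff is $V^R(\mu)$. Each gives at least $\int w\dd\mu$, and full revelation with a Borel selection attaining $w$ gives exactly that. Let $\Pools_R$ be the set of revelation-proof pools. By the minimax theorem,
\begin{align*}
V^R(\mu)&=\max_{\rho\in\Delta\Pools_R}\ \inf_p\ \Big\{\int p\dd\mu+\int\Big[\bar u(\beta,\alpha)-\int p\dd\beta\Big]\dd\rho\Big\}\\
&=\inf_p\ \Big\{\int p\dd\mu+\max_{(\beta,\alpha)\in\Pools_R}\Big[\bar u(\beta,\alpha)-\int p\dd\beta\Big]\Big\}.
\end{align*}
Adding a constant to $p$ makes the last maximum zero, which gives the formula.

For (c), $w$ is enforceable. In an outcome that attains $V^R(\mu)$, replace each response by the sender's favorite action in its support. The new pools are revelation-proof, the payoff does not fall, and Lemma~\ref{l:pure} applies. Conversely, Theorem~\ref{t:nolabel}(b) shows that no equilibrium of the unlabeled game yields more. \qed

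\subsubsection{Proof of Proposition~\ref{p:small}}

Suppose that $V^R=V^C$ at every full-support prior. For any $\beta$, let $\mu_\eps=(1-\eps)\beta+\eps\mu$. Upper semicontinuity of $V^R$ and concavity of $V^C$ give
\[
V^R(\beta)\ge\limsup_{\eps\to0}V^R(\mu_\eps)=\limsup_{\eps\to0}V^C(\mu_\eps)\ge V^C(\beta).
\]
So the inequality in the proposition holds for every pool.

Conversely, take any pool $(\beta,\alpha)$, with moment function $\phi$. Partition $\Theta$ into finitely many small pieces. By Carath\'eodory's theorem, we can replace the restriction of $\beta$ to each piece by a finitely supported measure on its closure, with the same mass and the same integral of $\phi$. This gives finitely supported $\beta_n\to\beta$ with $\int\phi\dd\beta_n=\int\phi\dd\beta$.

The beliefs on $\supp\beta_n$ with this value of $\int\phi$ form a polytope. Each vertex has at most $k+1$ states in its support and forms a pool with $\alpha$. Concavity gives $V^R(\beta_n)\ge\bar u(\beta_n,\alpha)$, and upper semicontinuity gives $V^R(\beta)\ge\bar u(\beta,\alpha)$. Integrating over a commitment solution and using Jensen's inequality yields $V^R(\mu)\ge V^C(\mu)$. \qed

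\subsubsection{Proof of Corollary~\ref{c:mono}}

Here $w$ is enforceable and $k=1$, so by Proposition~\ref{p:small} we need only consider pools on two states $y<z$.

(a) The function $v$ is continuous, and $w=v$. Suppose that $v$ is convex on $[0,x^*]$, and let the pool have mean $x$. If $x\ge x^*$, the pool is revelation-proof. If $z\le x^*$, revealing the state is at least as good. If $x<x^*<z$, split the belief into $\delta_y$ and the belief on $\{y,z\}$ with mean $x^*$. Both are revelation-proof, and by convexity the split is at least as good.

Conversely, suppose that commitment has no value. Call $z$ a \emph{record} if $v(s)<v(z)$ for all $s<z$. If $z$ is a record and $y<z$, every revelation-proof pool on $\{y,z\}$ is degenerate. So $v$ lies weakly below its chord on $[y,z]$. Suppose that $v$ is constant on a maximal interval $[b,c]$ with $b<c$, at a level strictly between $v(0)$ and $v(1)$. There are records decreasing to $c$. The chords from $0$ to these records give, in the limit,
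\[
v(b)\le v(0)+\tfrac bc\,(v(c)-v(0))<v(b),
\]
a contradiction. So each $z\in(0,x^*]$ is a record or has $v$ constant on $[0,z]$. In both cases $v$ lies weakly below every chord ending at $z$. Hence $v$ is convex on $[0,x^*]$.

(b) Let $n=2$. A pool at which action $2$ is optimal is revelation-proof when that action is played, and any other pool does no better than full revelation. Let $n\ge3$. Consider the belief on $\{y,1\}$ with mean $\gamma_2$, where $y<\gamma_2$. It forms a pool with action $2$. In any splitting into revelation-proof pools, the pools that contain state $1$ have mean at least $\gamma_n>\gamma_2$. Their total probability vanishes as $y\uparrow\gamma_2$, and the remaining pools yield $u_1$. So $V^R$ at this belief tends to $u_1<u_2$. \qed

\subsection{Proofs for Section~\ref{s:app}}

\subsubsection{Proof of Proposition~\ref{p:advice}}

Let $H(\theta)=2b(\theta)-\theta$. The condition says that $(H(\theta)-H(\theta'))\cdot(\theta-\theta')>0$ for $\theta\ne\theta'$. Direct calculation gives
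\[
u(a,\theta)-w(\theta)=-(\theta-a)\cdot(H(\theta)-H(a))-(\theta-a)\cdot(H(a)-a).
\]
Under a belief with mean $a$, the second term has mean zero, and the first is negative unless $\theta=a$. So every revelation-proof pool is degenerate, and Theorem~\ref{t:unravel} applies.

For $b(\theta)=K\theta$, the condition is that $K+K^\top-I$ is positive definite. If it fails, there is $e\ne0$ with $\pm e\in\Theta$ and $e\cdot(2K-I)e\le0$. The equal mixture of $e$ and $-e$ induces $a=0$, and both states gain $-e\cdot(2K-I)e\ge0$. This pool is revelation-proof and distorting. \qed

\subsubsection{Proof of Proposition~\ref{p:many}}

Fix a grid for each sender and $\eps>0$. Choose finitely many pools for each sender as in Lemma~\ref{l:scarf}, with the approximation uniform over the others' beliefs. Let $x$ list the weights on all senders' pools. For a cell $C$ and a pool $j$ of sender $i$, let $u_{Cj}(x)$ be the integral of $u_i(\beta_j,\beta_{-i},\theta_C)$ against the product of the other senders' weights. It is continuous in $x$, so \eqref{e:excess} is still continuous, and the fixed point argument is unchanged. It yields a profile of outcomes, each of which is stable, for its grid and $\eps$, given the others.

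The finite intersection argument, applied to profiles, gives a profile $(\rho_i)$ that is a limit of such profiles along arbitrarily fine refinements of any given grids, with $\eps\to0$. Along any such sequence, each sender's payoff function converges uniformly to the one induced by $\rho_{-i}$. Absorbing this error into $\eps$ shows that each $\rho_i$ is approximable in the game that sender $i$ faces given $\rho_{-i}$. Theorem~\ref{t:char} and Lemmas~\ref{l:enforce}--\ref{l:stable} complete the proof. \qed

\end{document}
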